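\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tF}{\widetilde F}

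\title[A reflection formula and Argyres--Douglas dualities]
{A reflection formula for the Fourier transform and the dualities of type $A$
Argyres--Douglas theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dou\c{c}ot showed that the dualities of type $A$ Argyres--Douglas theories found
by Beem, Martone, Sacchi, Singh and Stedman come from the Fourier transform and
the inversion $z\mapsto 1/z$, acting on irregular connections on $\mathbb P^1$.
We give a short proof that does not use the stationary phase formula. The two
Young diagrams of such a connection are the positive and negative parts of a
single list $\lambda$ of integers. The inversion sends $\lambda$ to $-\lambda$,
and the Fourier transform sends it to $1-\lambda$. Each duality is then a
translation or a reflection. The same description gives the minimal nonnegative
nonabelian Hodge diagram in each orbit.
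\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A type $A$ Argyres--Douglas theory is specified by singularity data on
$\mathbb P^1$, regular at $0$ and irregular at $\infty$. Different data can give
the same theory. Building on work of Xie and collaborators, Beem, Martone,
Sacchi, Singh and Stedman \cite{BMSSS} proposed three families of such
dualities. One adds columns to the Young diagram at $0$, another replaces this
diagram by its complement in a rectangle, and the third removes the regular part
of the singularity at $\infty$.

Dou\c{c}ot \cite{Dou26} proved that all three are realized by operations on
connections. His proof takes the stationary phase formula as input. It applies
the formula separately to three elementary operations, passing each time to
modified formal data and back, and then follows a pair of Young diagrams through
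each duality by induction. We know of no other proof. Here we derive everything
from one formula, which we prove directly. We assume only the Turrittin--Levelt
decomposition and the definition of the Fourier transform by minimal extension.

\subsection{Main results: the dualities as translations and reflections}

\subsubsection{Connections and operations}
A connection of \emph{generalized AD-$A$ type} is an irreducible connection on
$\Gm=\mathbb P^1\smallsetminus\{0,\infty\}$ that is regular at $0$ and has $m$
wild Stokes circles of slope $s/r$ at $\infty$, with $s,r$ coprime and with
distinct leading terms (Definition~\ref{def:type}). Its \emph{parameter} is
$(m,s/r,\cC_0,\cC_\infty)$, where $\cC_x$ is the conjugacy class of the formal
monodromy of the regular part at $x$. Throughout, we put
\[
p=ms.
\]
The rows of a Young diagram are the sizes of Jordan blocks, but we write it as
the list $Y=[h_1(Y),h_2(Y),\dots]$ of its column heights, omitting zeros. We let
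$\tau(Y)$ be $Y$ without its first column.

The connection is of \emph{generalized type I} if $\cC_0$ and $\cC_\infty$ are
unipotent. We then replace them by their diagrams $Y^0$ and $Y^\infty$. It is
\emph{standard} if $\cC_0$ is unipotent, with diagram $Y$, and the eigenvalues
of $\cC_\infty$ are simple and different from $1$. Its \emph{reduced parameter}
is then $(m,s/r,Y)$, and it corresponds to the theory
$D_p^{mr}(\mathfrak{sl}_{|Y|},[Y])$ of \cite{BMSSS}. A standard connection is of
\emph{type I} if $\cC_\infty$ has rank $0$.

Let $F$ be the Fourier transform, $M$ the inversion $z\mapsto1/z$, and $T_\beta$
the Kummer twist with monodromy $\beta\in\C^*$. Put $\tF^+=FM$ and $\tF^-=MF$,
and write $O_\beta=T_\beta OT_\beta^{-1}$ for $O\in\{F,\tF^+,\tF^-\}$. The
operation $F_\beta$ is \emph{allowed} if $r<s$, the operation $\tF^-_\beta$ is
allowed if $r>s$, and $\tF^+_\beta$ and $T_\beta$ are always allowed.

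\subsubsection{Statements}
We prove the following two theorems of Dou\c{c}ot.

\begin{theorem}[{\cite[Theorem 1.1]{Dou26}}]\label{thm:elementary}
Let $E$ be of generalized type I, with parameter $(m,s/r,Y^0,Y^\infty)$. Then
the following connections are of generalized type I, with the indicated
parameters:
\begin{align*}
FE&:\ \Bigl(m,\tfrac{s}{s-r},\,[p-h_1(Y^0),Y^\infty],\,\tau(Y^0)\Bigr)
   &&\text{if } r<s,\\
\tF^+E&:\ \Bigl(m,\tfrac{s}{s+r},\,[p-h_1(Y^\infty),Y^0],\,\tau(Y^\infty)\Bigr),\\
\tF^-E&:\ \Bigl(m,\tfrac{s}{r-s},\,\tau(Y^0),\,[p-h_1(Y^0),Y^\infty]\Bigr)
   &&\text{if } r>s.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Dou26}}]\label{thm:dualities}
Let $E$ be standard, with reduced parameter $(m,s/r,Y)$. The slope $s/r>0$ is
arbitrary.
\begin{enumerate}
\item If $E$ is of type I and $l\geq0$, then $(\tF^+)^lE$ is standard of type I,
with reduced parameter
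\[
\Bigl(m,\tfrac{s}{ls+r},[p^l,Y]\Bigr).
\]
\item Let $E$ be of type I with $s>1$. Write $r=\kappa s+\rho$ with $0<\rho<s$,
and $Y=[h_1,\dots,h_L]$ with $L>\kappa$ columns. Then
$(\tF^+)^{L-1-\kappa}F(\tF^-)^\kappa E$ is standard of type I, with reduced
parameter
\[
\Bigl(m,\tfrac{s}{Ls-r},[p-h_L,\dots,p-h_1]\Bigr).
\]
\item Let $\beta_1,\dots,\beta_n$ be the eigenvalues of $\cC_\infty$. Then
$\tF^+_{\beta_n}\cdots\tF^+_{\beta_1}E$ is of generalized AD-$A$ type, with
parameter
\[
\Bigl(m,\tfrac{s}{ns+r},\cC_0',\varnothing\Bigr).
\]
The class $\cC'_0$ has diagram $Y$ at the eigenvalue $1$, diagram $[p-1]$ at
each $\beta_i$, and no other eigenvalue. Its columns together form the diagram
$[(p-1)^n,Y]$, up to reordering.
\end{enumerate}
All the operations in these compositions are allowed.
\end{theorem}

In \cite{Dou26} these results are stated for formal data $\boldsymbol\Sigma$
realized by an irreducible connection $E$, and $O\cdot\boldsymbol\Sigma$ is the
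formal data of $OE$. They therefore follow from the statements above, which hold
for every such $E$.

\subsubsection{The idea of the proof}
List the rows of $Y^0$ and the negatives of the rows of $Y^\infty$, and add
zeros to obtain a list $\lambda$ of $p$ integers. Allow $r$ to be negative,
meaning that the irregular singularity is at $0$. We show that
\begin{equation}\label{eq:idea}
M:(r,\lambda)\longmapsto(-r,-\lambda),\qquad
F:(r,\lambda)\longmapsto(s-r,1-\lambda),
\end{equation}
where arithmetic on lists is entrywise. The first two dualities are
$\lambda\mapsto\lambda+l$ and $\lambda\mapsto L-\lambda$. In general there is one
list for each eigenvalue, and the third duality adds $1$ to the list of each
$\beta_i$.

The formula for $F$ comes from two lemmas and a count of ranks. For the wild
part, $F$ exchanges the two variables of a weighted principal symbol. For the
regular part, we apply the substitution $z^a\mapsto w^{-a-1}/\Gamma(-a)$ to
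formal solutions. The lower terms of the exponential factors and the formal
monodromy of the wild circles do not enter the parameter, and we never have to
compute them.

\subsubsection{Relation to earlier work}
The conclusions of Propositions~\ref{prop:wild} and~\ref{prop:tame} are known
consequences of the stationary phase formula \cite{Mal91,GL04,Sab08}, and we
prove them with classical tools. Reading slopes from a Newton polygon, or from
weighted symbols, goes back to Ramis, Malgrange and Laurent \cite{Mal91,Lau04}.
Andr\'e \cite[\S5]{And00} uses both this polygon and a termwise Laplace
transform to study the Fourier transform of an operator. The quotient of formal
solutions by power series in \S\ref{sec:tame} is a formal version of the
microsolutions of \cite{Mal91}. Our contribution is the formula
\eqref{eq:idea} and this short route to it. The list $\lambda$ was suggested by
the Mellin transform, under which the regular parts at $0$ and $\infty$ are
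described by a pair of lattices \cite{HC18}; that theory is not used below. For
the finer question of Stokes data, in the case of a single singularity, see
\cite{DH26}.

\subsection*{Structure of the article}
Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:fourier} proves
the reflection formula, and Section~\ref{sec:dual} deduces the two theorems.
Section~\ref{sec:diagrams} is a complement. It proves the existence and
uniqueness of the minimal nonnegative diagram of \cite[Theorem 1.3]{Dou26}. We
do not repeat the comparison made there with quivers in the physics literature.

\section{Irregular connections of AD-$A$ type}\label{sec:def}

\subsection{Connections and modules}

Let $A=\C\langle z,\partial\rangle$ be the Weyl algebra. We identify connections
that agree on a dense Zariski open set. An irreducible connection $E$ on an open
subset of $\mathbb A^1$ contains a unique simple $A$-submodule $V$, its
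\emph{minimal extension}, and $\C(z)\otimes V=\C(z)\otimes E$. Every simple
$A$-module without $\C[z]$-torsion arises in this way \cite[\S2.9]{Kat90}.

The Fourier transform $FV$ is the space $V$ with the operators $w=-\partial$ and
$\partial_w=z$. It is again simple. If it has $\C[w]$-torsion, then $\partial$
has an eigenvector in $V$, so $V\simeq\C[z]e^{cz}$ for some $c\in\C$. In all
other cases $FV$ is the minimal extension of an irreducible connection, which is
$FE$ by definition. The connection $F^2E$ is the pullback of $E$ by
$z\mapsto-z$.

\subsection{Formal data}

Let $K_0=\C(\!(z)\!)$ and $K_\infty=\C(\!(1/z)\!)$, and let $x\in\{0,\infty\}$.
The Turrittin--Levelt theorem \cite[Chapter 3]{PS03} says that, over a finite
extension of $K_x$, the connection $E$ is a direct sum of connections
$(d-dq)\otimes R_q$. Here $R_q$ is regular, and $q$ is a linear combination of
rational powers of $z$ having a pole at $x$. The $q$, counted with multiplicity
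$\rk R_q$, are the \emph{exponential factors} at $x$. They are permuted by the
Galois group, and their orbits are the \emph{Stokes circles}.

The regular part $R_0$ is defined over $K_x$, and $\cC_x=\cC_x(E)$ is the class
of its monodromy. To compute it, put
\[
\cN_x=\bigoplus_{a\in\C/\Z}z^aK_x[\log z],\qquad S_x(E)=\Hom_A(V,\cN_x),
\]
and let $\mu$ act by $z^a\mapsto e^{2\pi ia}z^a$ and
$\log z\mapsto\log z+2\pi i$. The summands with $q\neq0$ have no solutions in
$\cN_x$, so $S_x(E)$ is dual to the space of formal horizontal sections of
$R_0$. Thus $\cC_x$ is the class of $\mu^{-1}$ acting on $S_x(E)$.

For $g$ in a conjugacy class $\cC$, let $\tau(\cC)$ be the class of $g$
restricted to $\im(g-1)$. Passing to $\tau(\cC)$ shortens each Jordan block with
eigenvalue $1$ by one and leaves the other blocks unchanged.

\subsection{Type $A$ Argyres--Douglas case}

\begin{definition}\label{def:type}
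Let $m,s\geq1$ and $r\neq0$ be integers, with $s,r$ coprime. An irreducible
connection on $\Gm$ is of \emph{type $(m,s,r)$} if it has $m|r|$ nonzero
exponential factors in total at $0$ and $\infty$, and their leading terms are
$bz^{s/r}$ with pairwise distinct coefficients $b$.
\end{definition}

These factors lie at $\infty$ if $r>0$ and at $0$ if $r<0$. In both cases
\begin{equation}\label{eq:rank}
\rk\cC_0-\rk\cC_\infty=mr.
\end{equation}
A Galois automorphism fixes one of these factors exactly when it fixes its
leading term. So they form $m$ Stokes circles of multiplicity one and
ramification order $|r|$. For $r>0$ we recover the generalized AD-$A$ type of
\cite[\S2.2]{Dou26}, with $r=1$ included. The connection $FE$ is defined
whenever $r\neq s$.

\begin{definition}
Let $E$ be of type $(m,s,r)$ and let $\alpha\in\C^*$. The \emph{weight}
$\lambda^\alpha$ is the unordered list of $p=ms$ integers consisting of the
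sizes of the Jordan blocks of $\cC_0$ with eigenvalue $\alpha$, the negatives of
the sizes of those of $\cC_\infty$, and zeros.
\end{definition}

Theorem~\ref{thm:reflection} shows that there are at most $p$ such blocks, so
this makes sense. The weights determine $\cC_0$ and $\cC_\infty$.

The twist $T_\beta$ is the tensor product with $d-c\,dz/z$, where
$e^{2\pi ic}=\beta$. It preserves the type and multiplies both classes by
$\beta$. The inversion $M$ exchanges $\cN_0$ and $\cN_\infty$ and inverts $\mu$.
It therefore changes $r$ to $-r$, and $(\cC_0,\cC_\infty)$ to
$(\cC_\infty^{-1},\cC_0^{-1})$.

\section{Fourier transform and M\"obius transformation}\label{sec:fourier}

In this section $E$ is an irreducible connection and $V$ is its minimal
extension.

\subsection{The wild part}

For $t\in\mathbb Q$, filter $A$ by giving $z$ degree $t$ and $\partial$ degree
$1-t$. The commutator $[\partial,z]$ has degree $0<1$, so the associated graded
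ring is the polynomial ring $\C[z,\xi]$. The principal symbol
$\sigma_t:A\to\C[z,\xi]$ is multiplicative.

Fix a nonzero vector $e\in V$, with annihilator $I\subset A$. Let $g_t$ be the
greatest common divisor in $\C[z^{\pm1},\xi^{\pm1}]$ of the symbols
$\sigma_t(P)$, for $P\in I$. It is defined up to a monomial.

\begin{lemma}\label{lem:symbol}
The connection $E$ is of type $(m,s,r)$ if and only if $g_t=1$ for all
$t\neq r/s$ and
\[
g_{r/s}=\prod_{i=1}^m(\xi^r-c_iz^{s-r})
\quad\text{with distinct } c_i\in\C^*.
\]
\end{lemma}

\begin{proof}
The symbol $\sigma_0(P)$ is the leading coefficient of $P$ times a power of
$\xi$, and the leading coefficients of elements of $I$ form an ideal of $\C[z]$.
So $g_0=1$ if and only if $e$ satisfies a monic differential equation over
$\C[z^{\pm1}]$. This means that $V[z^{-1}]$ is finitely generated over
$\C[z^{\pm1}]$, that is, $E$ has no singularity in $\Gm$.

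Now let $t\neq0$ and $k=1/t$. Take a nonzero $P\in I$ of minimal order in
$\partial$. For each $Q\in I$, Euclidean division gives a nonzero $f\in\C[z]$
with $fQ\in AP$. Hence $\C(z)\otimes E$ is the differential module defined by
$P$. Since $\sigma_t(f)$ is a monomial, we also get $g_t=\sigma_t(P)$.

Take $x=\infty$ if $t>0$ and $x=0$ if $t<0$. Then the degree of a Puiseux series
at $x$ is that of its leading term, and $\sigma_t$ extends multiplicatively to
operators with such coefficients. Over Puiseux series, the Turrittin--Levelt
decomposition gives a composition series of $E$ with rank one quotients. It
corresponds to a factorization
\[
P=u(z)\prod_j\bigl(\partial+q_j'(z)+O(1/z)\bigr),
\]
where the $q_j$ are the exponential factors at $x$. The symbol of the $j$-th
factor is $\xi+kbz^{k-1}$ if $q_j$ has leading term $bz^k$, and is a monomial
otherwise. Thus
\[
g_t=\prod(\xi+kbz^{k-1}),
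\]
the product being over the exponential factors with a leading term of the form
$bz^k$.

If $t=r/s$ in lowest terms, Galois conjugation multiplies the coefficients $b$
by the $|r|$-th roots of unity. Each orbit of coefficients contributes
$\xi^r-(-kb)^rz^{s-r}$ to the product, up to a monomial. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:wild}
If $E$ is of type $(m,s,r)$ and $r\neq s$, then $FE$ is of type $(m,s,s-r)$.
\end{proposition}

\begin{proof}
Use the same vector $e$ in $FV$. Passing to $FV$ exchanges $z$ and $\xi$, up to
a sign, and exchanges $t$ and $1-t$. This turns the condition of
Lemma~\ref{lem:symbol} for $r$ into the same condition for $s-r$.
\end{proof}

\subsection{The regular part}\label{sec:tame}

\begin{proposition}\label{prop:tame}
Whenever $FE$ is defined, $\cC_\infty(FE)=\tau(\cC_0(E))^{-1}$.
\end{proposition}

\begin{proof}
Write $w$ for the variable in $\cN_\infty$. Define $\cL:\cN_0\to\cN_\infty$ term
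by term by
\[
\cL(z^a\log^jz)=\frac{d^j}{da^j}\,\frac{w^{-a-1}}{\Gamma(-a)}.
\]
It satisfies
\[
\cL z=\partial_w\cL,\qquad \cL\partial=-w\cL,\qquad \cL\mu=\mu^{-1}\cL.
\]
Indeed, these identities hold on $z^a$ by the functional equation of $\Gamma$,
and we may differentiate them in $a$. So composition with $\cL$ gives a map
$S_0(E)\to S_\infty(FE)$ that turns $\mu$ into $\mu^{-1}$. It suffices to show
that this map is surjective with kernel $\ker(\mu-1)$, because
$S_0(E)/\ker(\mu-1)\simeq\im(\mu-1)$.

The entire function $1/\Gamma(-a)$ has simple zeros at $a=0,1,2,\dots$ and no
others. So the map $z^a\C[\log z]\to w^{-a-1}\C[\log w]$ lowers the degree in
the logarithm by exactly one for these $a$, and preserves it for all other $a$.
Hence $\cL$ is surjective, with kernel $\C[[z]]$.

\emph{Kernel.} The kernel of our map is $\Hom_A(V,\C[[z]])$, while
$\ker(\mu-1)=\Hom_A(V,\C(\!(z)\!))$. These are equal: $V$ is simple and has no
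$z$-torsion, so it has no nonzero map to $\C(\!(z)\!)/\C[[z]]$.

\emph{Surjectivity.} Pulling back $\cL$ along an element of $S_\infty(FE)$ gives
an extension of $A$-modules
\[
0\longrightarrow\C[[z]]\longrightarrow X\longrightarrow V\longrightarrow0,
\]
and a splitting provides the required lift. Since $z$ is injective on $V$, we
have $\C[[z]]\cap zX=z\C[[z]]$. So evaluation at $0$ extends from $\C[[z]]$ to a
linear form $\ell$ on $X$ that vanishes on $zX$. The map
\[
v\longmapsto\sum_{n\geq0}\ell(\partial^nv)\,\frac{z^n}{n!}
\]
commutes with $\partial$, and with $z$ because
$\partial^nz=z\partial^n+n\partial^{n-1}$. By Taylor's formula it is the
identity on $\C[[z]]$, so it splits the extension.
\end{proof}

\subsection{The reflection formula}

Let $\delta_\alpha$ be $1$ if $\alpha=1$ and $0$ otherwise.

\begin{theorem}\label{thm:reflection}
Let $E$ be of type $(m,s,r)$. Its weights are well defined. The operations
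$T_\beta$, $M$ and, if $r\neq s$, $F$ preserve $m$ and $s$, and act as follows:
\[
\begin{array}{c|c|c}
 & \text{new } r & \text{new } \lambda^\alpha\\ \hline
T_\beta & r & \lambda^{\alpha/\beta}\\
M & -r & -\lambda^{1/\alpha}\\
F & s-r & \delta_\alpha-\lambda^{1/\alpha}
\end{array}
\]
\end{theorem}

\begin{proof}
Suppose $r\neq s$, and mark the data of $FE$ with a prime. By
Proposition~\ref{prop:wild}, $r'=s-r$. Proposition~\ref{prop:tame}, applied to
$E$ and to $FE$, gives
\begin{equation}\label{eq:both}
\cC'_\infty=\tau(\cC_0)^{-1},\qquad \cC_\infty=\tau(\cC'_0)^{-1}.
\end{equation}
Let $h$ and $h'$ count the Jordan blocks with eigenvalue $1$ in $\cC_0$ and
$\cC_0'$. Adding the equalities \eqref{eq:rank} for $E$ and $FE$, we find
\[
h+h'=(\rk\cC_0-\rk\cC'_\infty)+(\rk\cC'_0-\rk\cC_\infty)=mr+m(s-r)=p.
\]
By \eqref{eq:both}, $\cC_\infty$ has at most $h'$ blocks with eigenvalue $1$.
So $\lambda^1$ is well defined. Twisting gives the same for every
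$\lambda^\alpha$, and applying $M$ covers the case $r=s$.

The rows for $T_\beta$ and $M$ were established at the end of
Section~\ref{sec:def}. The row for $F$ with $\alpha\neq1$ is contained in
\eqref{eq:both}. For $\alpha=1$, write $\lambda=\lambda^1$. By \eqref{eq:both},
the map $j\mapsto1-j$ matches the entries of $\lambda$ outside $\{0,1\}$ with
those of $\lambda'$. Moreover $\lambda$ has $h$ positive entries, and $\lambda'$
has $p-h'=h$ nonpositive entries. So $\lambda$ has as many ones as $\lambda'$
has zeros, and symmetrically. Therefore $\lambda'=1-\lambda$.
\end{proof}

Composing the rows of the table, we obtain the rule
\begin{equation}\label{eq:shift}
\tF^\pm_\beta:\quad r\longmapsto r\pm s,\qquad
\lambda^\beta\longmapsto\lambda^\beta\pm1,\qquad
\text{all other weights unchanged}.
\end{equation}
An operation is allowed exactly when it keeps $r$ positive.

\begin{remark}
We orient the loops at $0$ and $\infty$ so that $T_\beta$ multiplies both classes
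by $\beta$, as in \cite[\S5.1]{Dou26}. With this choice $F$ and $M$ each invert
eigenvalues. The inversions do not appear in \cite{Dou26}. They are invisible in
type I and cancel in $\tF^\pm_\beta$, so they do not affect
Theorems~\ref{thm:elementary} and~\ref{thm:dualities}.
\end{remark}

\section{Argyres--Douglas dualities from operations on connections}\label{sec:dual}

\subsection{Elementary operations}

Generalized type I means that $\lambda^\alpha=0$ for all $\alpha\neq1$. This
condition is preserved by $F$ and $M$. The diagrams are read from
$\lambda=\lambda^1$ by
\begin{equation}\label{eq:columns}
h_j(Y^0)=\#\{\text{entries}\geq j\},\qquad
h_j(Y^\infty)=\#\{\text{entries}\leq-j\}\qquad(j\geq1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:elementary}]
The operation $\tF^+$ replaces $\lambda$ by $\lambda+1$. By \eqref{eq:columns},
this deletes the first column of $Y^\infty$ and puts a new first column in front
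of $Y^0$. Its height is the number of nonnegative entries of $\lambda$, which is
$p-h_1(Y^\infty)$. The other two formulas follow, because $F=\tF^+M$,
$\tF^-=MF$, and $M$ exchanges the two diagrams.
\end{proof}

\subsection{Dualities between standard parameters}

\begin{proof}[Proof of Theorem~\ref{thm:dualities}]
The weight $\lambda=\lambda^1$ consists of the rows of $Y$ and zeros.

(1) The new data are $(r+ls,\lambda+l)$. The entries are nonnegative, so the
connection is standard of type I. Its diagram is $[p^l,Y]$ by
\eqref{eq:columns}.

(2) The three factors act by
\[
(r,\lambda)\longmapsto(\rho,\lambda-\kappa)\longmapsto
(s-\rho,\kappa+1-\lambda)\longmapsto(Ls-r,L-\lambda),
\]
and the first coordinate stays positive throughout. The largest entry of
$\lambda$ is $L$, so $L-\lambda$ is nonnegative and the connection is standard
of type I. For $1\leq j\leq L$, the height of its $j$-th column is the number of
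entries of $\lambda$ that are at most $L-j$. This is $p-h_{L+1-j}$, and there
are no further columns.

(3) Each $\lambda^{\beta_i}$ equals $(0,\dots,0,-1)$. By \eqref{eq:shift}, the
composition changes each of them to $(1,\dots,1,0)$, changes $r$ to $r+ns$, and
leaves the other weights alone. No negative entry remains, so the new class at
infinity has rank $0$, and $\cC'_0$ is as stated.
\end{proof}

\begin{example}
For $D_3(\mathfrak{sl}_7,[2,1^5])$ we have $m=1$, $s=3$, $r=7$ and
$\lambda=(6,1,0)$. The second duality gives $6-\lambda=(0,5,6)$ and $r=11$,
which is the theory $D_3(\mathfrak{sl}_{11},[2^5,1])$.
\end{example}

\section{Nonabelian Hodge diagrams and 3d mirrors}\label{sec:diagrams}

\subsection{Diagrams of AD-$A$ type}

We recall the diagram of \cite{BY20,Dou21} for $E$ of type $(m,s,r)$ with $r>0$.
Distinct Stokes circles $J,J'$ at infinity are joined by
$\Irr\Hom(J,J')-\Ram J\,\Ram J'$ edges, where $\Irr$ is the irregularity and
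$\Ram$ the ramification order. The circle $J$ carries
$\frac12(\Irr\End J-(\Ram J)^2+1)$ loops, and is joined to the tame circle at
$0$ by $\Ram J$ edges. The tame circles at $0$ and $\infty$ are the first
vertices of two linear legs. The numbers of vertices $\ell_0,\ell_\infty\geq0$
of these legs are the degrees of the minimal polynomials of $\tau(\cC_0)$ and
$\cC_\infty$.

All nonzero differences of exponential factors have slope $s/r$. So the $m$ wild
vertices are pairwise joined by $r(s-r)$ edges, and each carries
$\frac12(r-1)(s-r-1)$ loops. The first vertices of the two legs are joined to
each other by one edge, and to each wild vertex by $r$ and $s-r$ edges
respectively. Call this diagram $\Gamma(r;\ell_0,\ell_\infty)$. It is
\emph{nonnegative}, meaning that no multiplicity is negative, exactly when
$r\leq s$. For $r<s$ it equals $\Gamma(s-r;\ell_\infty,\ell_0)$.

\subsection{The minimal nonnegative diagram}

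Let $a_\alpha$ and $b_\alpha$ be the largest and smallest entries of
$\lambda^\alpha$, and put $a=\sum_\alpha a_\alpha$ and $b=\sum_\alpha b_\alpha$.
Write $r=\kappa s+\rho$ with $1\leq\rho\leq s$. The \emph{orbit} of $E$ consists
of the connections obtained from it by allowed operations.

\begin{proposition}
The diagram $\Gamma_+=\Gamma(\rho;\,a-\kappa-1,\,\max(\kappa-b,0))$ occurs in
the orbit of $E$. Every other nonnegative diagram in the orbit is obtained from
it by lengthening the legs.
\end{proposition}

\begin{proof}
For any connection in the orbit, in terms of its own weights,
\[
\ell_0=\sum_\alpha\max(a_\alpha-\delta_\alpha,0)\geq a-1,\qquad
\ell_\infty=\sum_\alpha\max(-b_\alpha,0)\geq-b.
\]
By Theorem~\ref{thm:reflection}, twists fix the triple $(r,a,b)$, the operation
$\tF^\pm_\beta$ adds $\pm(s,1,1)$ to it, and $F_\beta$ sends it to
$(s-r,1-b,1-a)$. Note that $F_\beta$ is never allowed if $s=1$. So a connection
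in the orbit with nonnegative diagram has triple $(\rho,a-\kappa,b-\kappa)$ or,
if $s>1$, $(s-\rho,1+\kappa-b,1+\kappa-a)$. In both cases the inequalities show
that its diagram is $\Gamma_+$, possibly with longer legs.

It remains to attain $\Gamma_+$. By \eqref{eq:rank}, the entries of all the
weights add up to $mr$. Hence $b\leq r/s\leq a$, and so $\kappa<a$. If
$b\leq\kappa$, choose integers $n_\alpha\in[b_\alpha,a_\alpha]$ with sum
$\kappa$. Otherwise $b=r/s=\kappa+1$, so each weight is a constant list, and we
take $n_\alpha=a_\alpha-\delta_\alpha$. In both cases $n_\beta<a_\beta$ for some
$\beta$. Subtract $n_\alpha$ from each $\lambda^\alpha$ using \eqref{eq:shift},
applying the operations $\tF^+_\alpha$ first so that $r$ stays positive. Then
apply $T_{1/\beta}$. The formulas for $\ell_0$ and $\ell_\infty$ show that the
resulting diagram is $\Gamma_+$.
\end{proof}

\begin{remark}
Suppose that $E$ is of generalized type I with $s>1$, or is standard with
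$h_1(Y)<p$. Then we can take $n_\alpha=\kappa\delta_\alpha$ and $\beta=1$, so
$\Gamma_+$ is the diagram of $(\tF^-)^\kappa E$. This is the diagram that
Dou\c{c}ot \cite[\S6.2]{Dou26} matches with the 3d mirror quivers of
\cite{BMSSS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And00}
Y.~Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de
puret\'e et de dualit\'e}, Ann. of Math. \textbf{151} (2000), 705--740.

\bibitem{BMSSS}
C.~Beem, M.~Martone, M.~Sacchi, P.~Singh and J.~Stedman, \emph{Simplifying the
type $A$ Argyres--Douglas landscape}, arXiv:2311.12123.

\bibitem{BY20}
P.~Boalch and D.~Yamakawa, \emph{Diagrams for nonabelian Hodge spaces on the
affine line}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 59--65.

\bibitem{Dou21}
J.~Dou\c{c}ot, \emph{Diagrams and irregular connections on the Riemann sphere},
arXiv:2107.02516.

\bibitem{Dou26}
J.~Dou\c{c}ot, \emph{Fourier transform of irregular connections on $\mathbb P^1$
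and classification of Argyres--Douglas theories}, arXiv:2603.15942.

\bibitem{DH26}
J.~Dou\c{c}ot and A.~Hohl, \emph{Combinatorics of the Fourier transform: Stokes
data, Gale duality and frieze patterns}, arXiv:2608.17992.

\bibitem{GL04}
R.~Garc\'ia L\'opez, \emph{Microlocalization and stationary phase}, Asian J.
Math. \textbf{8} (2004), 747--768.

\bibitem{HC18}
M.~Herrad\'on Cueto, \emph{The local information of difference equations},
arXiv:1803.08611.

\bibitem{Kat90}
N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math.
Stud. 124, Princeton University Press, 1990.

\bibitem{Lau04}
Y.~Laurent, \emph{Geometric irregularity and $\mathcal D$-modules}, S\'emin.
Congr. \textbf{8} (2004), 411--430.

\bibitem{Mal91}
B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux},
Progr. Math. 96, Birkh\"auser, 1991.

\bibitem{PS03}
M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential
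equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{Sab08}
C.~Sabbah, \emph{An explicit stationary phase formula for the local formal
Fourier--Laplace transform}, in Singularities I, Contemp. Math. 474, Amer. Math.
Soc., 2008; arXiv:0706.3570.

\end{thebibliography}

\end{document}
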